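\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\step}[1]{\medskip\noindent\textbf{\textsl{#1}}}
\allowdisplaybreaks

\begin{document}

\title{A trace theorem for Besov functions on arbitrary subsets of spaces of homogeneous type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the trace of the Besov space $B^\alpha_{p,q}(X)$, $0<\alpha<1<p<\infty$, on a subset $F$ of a doubling metric measure space, with no regularity or thickness assumption on $F$. For $q=p$ we prove an \textsl{Extension theorem} and a \textsl{Restriction theorem}. They identify the trace with a space normed by explicit double integrals and give a bounded linear extension operator, with constants independent of $F$. For $q\neq p$ the trace norm is an infimum or a supremum of norms of the same kind. In this case linearity is lost: whenever $q\geq1$, $q\neq p$ and $\alpha p\leq n$, some closed subset of $\RR^n$ admits no bounded linear extension operator.
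\end{abstract}

\section{Introduction}

Let $B(X)$ be a normed space of functions on a set $X$, and let $F\subset X$. The \textsl{trace problem} has two halves. One wants to tell which functions on $F$ are restrictions of members of $B(X)$, and one wants to extend those functions back to $X$ by a bounded \textsl{linear} operator.

For Besov spaces both halves are understood when $F$ has the same codimension at every point and scale. Jonsson and Wallin \cite{JW} treated the $d$-sets of $\RR^n$. Marcos \cite{M} carried their result to a space of homogeneous type $(X,d,m)$, in the form
\[B^\alpha_{p,q}(X)|_F=B^{\alpha-\gamma/p}_{p,q}(F).\]
His extension theorem requires a doubling measure on $F$ of exact codimension $\gamma<\alpha p$. His restriction theorem also requires that $X$ and $F$ be Ahlfors regular, that $1<p<\infty$ and $q<\infty$, and that $\alpha$ be small. Saksman and Soto \cite{SS} reached every $\gamma/p<\alpha<1$ and every $q$, and observed that regularity in the sense of codimension suffices. Chikalov \cite{C1,C2} studied the endpoint $\alpha=\gamma/p$, $q=1$, where linear extension fails, as Burenkov and Gol'dman had found for hyperplanes.

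Less is known for irregular sets. If $\alpha p>n$, Besov functions in $\RR^n$ are continuous, their traces on all closed sets were described by Jonsson \cite{J} and Shvartsman \cite{Sh}, and Whitney's linear operator extends them. See \cite{J2} for descriptions by atomic decompositions. If $\alpha p\leq n$, the intrinsic norms and linear operators known to us need $F$ to be uniformly large. Rychkov \cite{R} considered open sets that are $d$-thick, meaning that the $d$-dimensional Hausdorff content of $F\cap B(x,r)$ is at least $cr^d$ for $x\in F$ and $r\leq1$. Chikalov \cite{C3}, building on work of Vodop'yanov and Tyulenev on Sobolev spaces (see \cite{T}), recently solved the problem for closed $d$-thick subsets of $\RR^n$ when $(n-d)/p<\alpha<1$.

In this paper $X$ is any doubling metric measure space, $F$ is any subset, $0<\alpha<1$ and $1<p<\infty$. Traces are taken up to sets of zero capacity. We will show that
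\[B^\alpha_{p,p}(X)|_F=\cB(F),\]
with bounded linear restriction and extension operators whose norms do not depend on $F$ (Theorem \ref{trace}). Here
\begin{equation}\label{norm}
\|f\|_{\cB(F)}^p=\int|f|^p\,d\mu+\sum_{u\sim v}w_v\,(\theta_u\wedge\theta_v)^p\iint|f(x)-f(y)|^p\,d\mu_u(x)\,d\mu_v(y).
\end{equation}
The sum runs over pairs of neighbouring points of a $2^{-k}$-net of $F$, for all $k\geq0$, and $w_v$ is $2^{k\alpha p}$ times the measure of the ball of radius $2^{-k}$ around $v$. The number $\theta_v\in[0,1)$ measures how large $F$ is near $v$, and $\mu_v$ is a normalized piece of a measure $\mu$ on $\overline F$. For closed $F$ these objects are computed from the $w_v$ by an elementary recursion. For open $F$, the theorem says that the restrictions of $B^\alpha_{p,p}(X)$ to $F$, with the quotient norm, can always be extended linearly.

For $q\neq p$ we show that the trace norm is an infimum ($q<p$) or a supremum ($q>p$) of norms of the form \eqref{norm}, in which $2^{k\alpha}$ is multiplied by a slowly varying factor (Theorem \ref{otherq}). We also show that the second half of the trace problem then has a negative answer (Theorem \ref{nolinear}). Together with the case $\alpha p>n$ quoted above, this gives a classification. For $1<p<\infty$ and $1\leq q\leq\infty$, \textsl{every closed subset of $\RR^n$ admits a bounded linear extension operator into $B^\alpha_{p,q}(\RR^n)$ if and only if $q=p$ or $\alpha p>n$.}

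We do not describe the traces for $p=1$, where linear extension already fails on regular sets \cite{C2}. For $q=\infty$ our description allows a possibly larger class of exceptional sets.

The proof discretizes $F$ by a tree, as in the method of hyperbolic fillings used in \cite{SS}. The recursion for capacities on trees, and their comparison with capacities in metric spaces, are known \cite{ARSW,AL}. For finite weighted trees, Yang, Yuan and Zhao \cite[Section 2]{YYZ}, following Fefferman and Klartag \cite{FK}, obtained a linear extension operator and a trace formula by applying Hardy's inequality with the equilibrium potential as the variable. Lemma \ref{hardy} and the first step of the proof of Theorem \ref{exten} are a version of that argument for infinite trees. The remaining difficulty is that different branches of the tree can be close in $X$, while \eqref{norm} couples a thin branch to a thick neighbour only through the small weight $(\theta_u\wedge\theta_v)^p$. We overcome it with the operator \eqref{recursion} and Lemma \ref{pairs}.

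Section 2 contains the preliminaries. The extension theorem is proved in Section 3 and the restriction theorem in Section 4. Section 5 deals with $q\neq p$.

\section{Preliminaries}

\subsection{The geometric setting}

Let $(X,d)$ be a metric space and $m$ a doubling Borel measure for which balls have finite positive measure. We assume that $X$ is complete. This costs nothing, since passing to the completion changes neither the doubling property nor the Besov spaces. Fix a nonempty set $F\subset X$.

For $k\geq0$ let $\{x_v\}_{v\in V_k}$ be a maximal $2^{-k}$-separated subset of $F$, and let $V$ be the disjoint union of the $V_k$. For $v\in V_k$ put $|v|=k$ and $B_v=B(x_v,2^{-k})$. For each fixed $\kappa$, the balls $\kappa B_v$, $v\in V_k$, have bounded overlap. Give each $v\in V_{k+1}$ a \textbf{parent} $\hat v\in V_k$ with $d(x_v,x_{\hat v})<2^{-k}$. Then $V$ is a forest whose roots are the elements of $V_0$. We write $u\geq v$ if $u$ is $v$ or a descendant of $v$, and $v_j$ for the ancestor of $v$ in $V_j$. Thus
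\begin{equation}\label{anc}
d(x_v,x_{v_j})\leq2(2^{-j}-2^{-|v|}).
\end{equation}
Two vertices $u,v\in V_k$ are \textbf{neighbours}, $u\sim v$, if $d(x_u,x_v)\leq9\cdot2^{-k}$. This includes $u=v$. Every vertex has boundedly many children and neighbours, and the parents of neighbours are neighbours. For $U:V\to\RR$ we set $\Delta U(v)=U(v)-U(\hat v)$, where $U(\hat v)=0$ if $v$ is a root.

A \textbf{ray} is a sequence $\xi=(\xi_k)_{k\geq0}$ with $\xi_k\in V_k$ the parent of $\xi_{k+1}$. Let $\partial V$ be the space of rays, with the product topology, and let $[v]$ be the compact set of rays through $v$. The map $\pi\xi=\lim_kx_{\xi_k}$ is continuous, and $d(\pi\xi,x_{\xi_k})\leq2^{1-k}$. It maps $\partial V$ onto $\overline F$. Indeed, for $x\in\overline F$ the vertices with $d(x,x_v)\leq2^{1-|v|}$ form a finite nonempty set at each level and include their own parents, so K\"onig's lemma applies. Put $\Gamma=\pi^{-1}(F)$.

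\subsection{Besov spaces}

As in \cite{M}, we use the modulus of continuity
\[E_pg(t)=\Big(\int_X\fint_{B(x,t)}|g(y)-g(x)|^p\,dm(y)\,dm(x)\Big)^{1/p}\lesssim\|g\|_p.\]
Put $\omega_0(g)=\|g\|_p$ and $\omega_k(g)=E_pg(2^{-k})$ for $k\geq1$. Then $\|g\|_{B^\alpha_{p,q}}=\|(2^{k\alpha}\omega_k(g))_k\|_{\ell^q}$.

Section 5 requires a slightly more general smoothness. Until then we fix $1<p<\infty$, $\epsilon>0$ and a positive sequence $s=(s_k)$ with
\begin{equation}\label{adm}
2^\epsilon\leq s_{k+1}/s_k\leq2^{1-\epsilon}.
\end{equation}
We define $B^s$ by the norm $\|g\|_{B^s}=\|(s_k\omega_k(g))_k\|_{\ell^p}$, so that $s_k=2^{k\alpha}$ gives $B^\alpha_{p,p}$. In Sections 2--4, all constants depend only on $p$, $\epsilon$ and the doubling constant. Set
\[w_v=s_{|v|}^p\,m(B_v),\qquad\|a\|_w=\Big(\sum_{v\in V}w_v|a_v|^p\Big)^{1/p}.\]
The weight $w_v$ is comparable to the weights of the neighbours and children of $v$.

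We write $g^*(x)=c$ if $\fint_{B(x,r)}|g-c|\,dm\to0$ as $r\to0$. A set $E\subset X$ is \textbf{$s$-polar} (it has zero capacity, cf.\ \cite[Chapter 4]{AH}) if there are functions $G_k\geq0$ with $(s_k\|G_k\|_p)_k\in\ell^p$ and
\[\sum_k\fint_{B(x,2^{-k})}G_k\,dm=\infty\qquad\text{for all }x\in E.\]
Requiring $(2^{k\alpha}\|G_k\|_p)_k\in\ell^q$ instead defines the \textbf{$(\alpha,p,q)$-polar} sets. Polar sets are $m$-null, and countable unions of polar sets are polar. ``Quasi-everywhere'' (q.e.) means outside a polar set. For $B=B^s$ or $B^\alpha_{p,q}$, with the corresponding polar sets, the trace space $B|_F$ consists of the functions on $F$, modulo equality q.e., for which
\[\|f\|_{B|_F}=\inf\{\|g\|_B:\ g^*=f\text{ q.e.\ on }F\}<\infty.\]

A set of rays $\Xi$ is called polar if there is $a\geq0$ with $\|a\|_w<\infty$ and $\sum_ka_{\xi_k}=\infty$ on $\Xi$. Since $B(\pi\xi,2^{-k})\subset3B_{\xi_k}$, the substitutions
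\begin{equation}\label{subst}
G_k=\sum_{v\in V_k}a_v\chi_{3B_v}\qquad\text{and}\qquad a_v=\fint_{3B_v}G_{|v|}\,dm
\end{equation}
show that $\Xi$ is polar if and only if $\pi\Xi$ is $s$-polar.

\begin{lem}\label{means}
For $g\in B^s$ let $U_g(v)=\fint_{B_v}g\,dm$. Then
\[\|\Delta U_g\|_w^p+\sum_{u\sim v}w_v|U_g(u)-U_g(v)|^p\lesssim\|g\|_{B^s}^p,\]
and $g^*(\pi\xi)=\lim_kU_g(\xi_k)$ for q.e.\ ray $\xi$.
\end{lem}
\begin{proof}
Let $G_k(y)=\fint_{B(y,2^{4-k})}|g-g(y)|\,dm$, adding $|g(y)|$ when $k=0$, and let $a_v=\fint_{B_v}G_{|v|}\,dm$. By bounded overlap, $\|a\|_w\lesssim\|g\|_{B^s}$. Every ball $B\subset10B_v$ of radius at least $2^{-|v|}$ satisfies $\fint_B|g-U_g(v)|\,dm\lesssim a_v$. Taking $B=B_{\hat v}$ and $B=B_u$ gives the inequality. Taking $B=B(\pi\xi,2^{-k})$ and $v=\xi_k$ gives the limit on every ray with $\sum_ka_{\xi_k}<\infty$.
\end{proof}

\subsection{Capacities on the tree}

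For $v\in V$, call $a\geq0$ \textbf{admissible} for $v$ if $\sum_{k\geq|v|}a_{\xi_k}\geq1$ for q.e.\ $\xi\in\Gamma\cap[v]$. Let $c_v$ be the infimum of $\sum_{u\geq v}w_ua_u^p$ over such $a$. Clearly $c_v\leq w_v$. The admissible set is convex. It is also closed, because $\sum_n\|a^n-a\|_w<\infty$ implies $\sum_k|a^n-a|_{\xi_k}\to0$ on q.e.\ ray. Hence there is a unique minimizer $a^v$ supported on $\{u\geq v\}$.

Put $S_v=\sum_{\hat u=v}c_u$. Once the value $t\in[0,1]$ at $v$ is chosen, the best choice on the subtree of a child $u$ is $(1-t)a^u$. So $c_v=\min_t\big(w_vt^p+S_v(1-t)^p\big)$. The minimum is attained at the number $\theta_v$ determined by
\begin{equation}\label{rec}
\frac{\theta_v}{1-\theta_v}=\Big(\frac{S_v}{w_v}\Big)^{1/(p-1)},\qquad\text{and}\qquad c_v=w_v\theta_v^{p-1}=S_v(1-\theta_v)^{p-1}.
\end{equation}
Since $S_v\lesssim w_v$, we have $\theta_v\leq\theta^*$ for a constant $\theta^*<1$. Put
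\[h_v=\prod_{j<|v|}(1-\theta_{v_j}),\qquad e_v=\theta_vh_v.\]
By induction, $a^v_u=e_u/h_v$ for $u\geq v$. In particular
\begin{equation}\label{energy}
\sum_{u\geq v}w_u\theta_u^p\,(h_u/h_v)^p=c_v.
\end{equation}

If $F$ is closed, $c_v$ is the limit as $n\to\infty$ of the numbers obtained by running \eqref{rec} towards the roots from the initial values $c_u=w_u$, $u\in V_n$. Indeed, those numbers are the minimal energies of the $a$ that vanish beyond level $n$ and have sum at least $1$ on each path from $v$ to $V_n$, so they are at least $c_v$. Conversely, $\Gamma=\partial V$, so an arbitrarily small perturbation of $a^v$ has sum greater than $1$ on every ray through $v$. By K\"onig's lemma, the same holds on every sufficiently long path.

By \eqref{rec}, the formula
\begin{equation}\label{mu}
\mu[v]=c_vh_v^{p-1}=w_ve_v^{p-1}
\end{equation}
is additive over children, so it defines a Borel measure $\mu$ on $\partial V$. Let $\mu_v=\mu|_{[v]}/\mu[v]$ if $\theta_v>0$, and $\mu_v=0$ otherwise. We use the same symbols for the images of these measures under $\pi$, and regard functions on $\overline F$ as functions on $\partial V$. The space $\cB^s(F)$ consists of the classes $f\in L^p(\overline F,\mu)$ for which the right side of \eqref{norm} is finite, and we write $\|f\|_{\cB}$ for that norm.

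\subsection{Hardy's inequalities}

\begin{lem}\label{hardy}
Let $b_0,b_1,\dots$ be nonnegative Borel functions on $\partial V$, and put $\|b\|^p=\sum_vw_v\int b_{|v|}^p\,d\mu_v$. Then
\begin{align}
\int\Big(\sum_jb_j\Big)^pd\mu&\leq\|b\|^p,\label{H0}\\
\sum_vw_v\theta_v^p\int\Big(\sum_{j\geq|v|}b_j\Big)^pd\mu_v&\lesssim\|b\|^p,\label{H1}\\
\sum_vw_v\theta_v^p\int\Big(\sum_{j\leq|v|}\frac{h_v}{h_{v_j}}\,b_j\Big)^pd\mu_v&\lesssim\|b\|^p.\label{H2}
\end{align}
\end{lem}
\begin{proof}
Fix a ray and abbreviate $e_k=e_{\xi_k}$, $h_k=h_{\xi_k}$. On $\mu$-a.e.\ ray all the $e_k$ are positive. The intervals $I_k=(h_{k+1},h_k]\subset(0,1]$ are disjoint and have length $e_k$. Let $\phi=b_k/e_k$ on $I_k$ and $\phi=0$ elsewhere. By \eqref{mu}, $\|b\|^p=\int\int_0^1\phi^p\,dt\,d\mu$. As $\sum_jb_j=\int_0^1\phi$, we get \eqref{H0}. The left sides of \eqref{H1} and \eqref{H2} are the $\mu$-integrals of
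\[\sum_ke_k\Big(\frac1{h_k}\sum_{j\geq k}b_j\Big)^p\qquad\text{and}\qquad\sum_ke_k\Big(\sum_{j\leq k}\frac{b_j}{h_j}\Big)^p.\]
For $t\in I_k$, the expressions in parentheses are at most $\phi(t)+\frac1t\int_0^t\phi$ and $\phi(t)+\int_t^1\phi(\tau)\frac{d\tau}\tau$, respectively. The two classical Hardy inequalities in $L^p(0,1)$ finish the proof.
\end{proof}

For $b_j(\xi)=|a_{\xi_j}|$ we have $\|b\|\leq\|a\|_w$. Hence \eqref{H0} shows that polar sets are $\mu$-null.

\begin{lem}\label{vanish}
We have $\sum_k\theta_{\xi_k}=\infty$ for q.e.\ $\xi\in\Gamma$ and for $\mu$-a.e.\ $\xi$. Moreover, if $\|\Delta U\|_w<\infty$, the following are equivalent:
\begin{enumerate}
\item[(a)] $U(\xi_k)\to0$ for q.e.\ $\xi\in\Gamma$;
\item[(b)] $U(\xi_k)\to0$ for $\mu$-a.e.\ $\xi$;
\item[(c)] $\|\theta U\|_w<\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
The sum $\sum_ke_{\xi_k}=1-\prod_k(1-\theta_{\xi_k})$ is at most $1$, with equality exactly when $\sum_k\theta_{\xi_k}=\infty$. For a root $o$, the minimizer $a^o$ is $e$, so equality holds q.e.\ on $\Gamma\cap[o]$. It also holds $\mu$-a.e., since by \eqref{mu} and \eqref{energy} the integral of the sum over $[o]$ is $\sum_{u\geq o}w_ue_u^p=c_o=\mu[o]$.

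Assume (a). For every real $t$, the function $\big|e+t\Delta|U|\big|$ is admissible for $o$. Its energy is minimal at $t=0$, and differentiating there gives
\[0=\sum_{u\geq o}w_ue_u^{p-1}\Delta|U|(u)=\int_{[o]}\lim_k|U(\xi_k)|\,d\mu,\]
where Fubini's theorem is justified by \eqref{H0}. This is (b). Under (b), $|U(v)|\leq\int\sum_{j>|v|}|\Delta U(\xi_j)|\,d\mu_v$ whenever $\theta_v>0$, so \eqref{H1} gives (c). Under (c), on q.e.\ ray $U(\xi_k)$ converges and $\sum_k\theta_{\xi_k}|U(\xi_k)|<\infty$. The limit must vanish if $\sum_k\theta_{\xi_k}=\infty$, which gives (a).
\end{proof}

\section{The extension theorem}

Given $f\in L^p(\mu)$, define $U^f:V\to\RR$, starting from the roots, by
\begin{equation}\label{Uf}
U^f(v)=(1-\theta_v)\,U^f(\hat v)+\theta_v\int f\,d\mu_v.
\end{equation}

\begin{thm}[\textbf{Extension theorem}]\label{exten}
There is a linear operator $\cE:\cB^s(F)\to B^s$ such that $\|\cE f\|_{B^s}\lesssim\|f\|_{\cB}$ and $(\cE f)^*=f$ $\mu$-a.e. In addition, $(\cE f)^*(\pi\xi)=\lim_kU^f(\xi_k)$ for q.e.\ $\xi\in\Gamma$.
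\end{thm}

We first prove the lemma that controls differences between neighbouring branches. Write
\[\cD(U)^p=\|\Delta U\|_w^p+\sum_{u\sim v}w_v(\theta_u\wedge\theta_v)^p|U(u)-U(v)|^p.\]

\begin{lem}\label{pairs}
Let $\rho\geq0$ be a symmetric function on pairs of neighbours. Suppose that there are numbers $0\leq Z(z)\leq c_z$ such that, for all $z\in V$,
\begin{equation}\label{hyp}
Z(z)+\sum_{u\sim z}\rho(z,u)\leq C_0\theta_zc_z+\sum_{\hat y=z}Z(y).
\end{equation}
Then $\sum_{z\sim u}\rho(z,u)|U(z)-U(u)|^p\lesssim\cD(U)^p$ for every $U$, with a constant that also depends on $C_0$.
\end{lem}
\begin{proof}
Decreasing $\rho$ preserves \eqref{hyp}, so we may assume that $\rho$ has finite support. The ordered pairs of neighbours $\tau=(z,u)$ form a forest, with $\hat\tau=(\hat z,\hat u)$. Put $\vartheta_\tau=\theta_z\wedge\theta_u$. For a constant $L$ to be chosen, define finitely supported symmetric functions, working towards the roots, by
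\[\Omega^+(\tau)=\rho(\tau)+\sum_{\hat\sigma=\tau}\Omega(\sigma),\qquad\Omega(\tau)=\frac{\Omega^+(\tau)}{1+L\vartheta_\tau}.\]
We claim that, with $M=\max(4,C_0)$,
\begin{equation}\label{claim}
Z(z)+\sum_{u\sim z}\Omega(z,u)\leq Mc_z\qquad\text{for all }z.
\end{equation}
This is clear at levels beyond the support of $\rho$. Assume it on $V_{k+1}$. By \eqref{hyp} and \eqref{rec}, every $z\in V_k$ satisfies
\begin{equation}\label{plus}
Z(z)+\sum_{u\sim z}\Omega^+(z,u)\leq C_0\theta_zc_z+MS_z\leq M(1+C_1\theta_z)c_z,
\end{equation}
where $C_1$ is such that $\theta+(1-\theta)^{1-p}\leq1+C_1\theta$ on $[0,\theta^*]$. By symmetry, $\Omega^+(z,u)\leq M(1+C_1)c_u$. If $\theta_u\leq\eta\theta_z$, then $c_u\lesssim\eta^{p-1}c_z$. As $Z(z)\leq Mc_z/4$, we can fix a constant $\eta\in(0,1)$, independent of $L$, so that
\[t:=Z(z)+\sum_{u\sim z,\ \theta_u\leq\eta\theta_z}\Omega^+(z,u)\leq\frac{Mc_z}2.\]
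The other neighbours have $\vartheta_{(z,u)}\geq\eta\theta_z$. Choosing $L=2C_1/\eta$ and using \eqref{plus},
\[Z(z)+\sum_{u\sim z}\Omega(z,u)\leq t+\frac{M(1+C_1\theta_z)c_z-t}{1+2C_1\theta_z}.\]
The right side is nondecreasing in $t$ and equals $Mc_z$ at $t=Mc_z/2$. This proves \eqref{claim}.

By \eqref{claim} and symmetry, $\Omega(\tau)\leq M(c_z\wedge c_u)\lesssim w_z\vartheta_\tau^{p-1}$. Let $D(\tau)=|U(z)-U(u)|$, with $D(\hat\tau)=0$ at level $0$. Summation by parts and the inequality $a^p-b^p\leq pa^{p-1}(a-b)$ give
\begin{align*}
\sum_\tau\rho(\tau)D(\tau)^p&=\sum_\tau\Omega(\tau)\big[(1+L\vartheta_\tau)D(\tau)^p-D(\hat\tau)^p\big]\\
&\lesssim\sum_\tau w_z\Big[\big(\vartheta_\tau D(\tau)\big)^p+\big(\vartheta_\tau D(\tau)\big)^{p-1}\big(|\Delta U(z)|+|\Delta U(u)|\big)\Big].
\end{align*}
By Young's inequality this is $\lesssim\cD(U)^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exten}]
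Write $U=U^f$ and $A_v=\int f\,d\mu_v$. For $v\in V_k$ let
\[\varphi_v(x)=\big((1-\theta_v)^{-p}-1\big)\min\big\{1,\big(5-2^kd(x,x_v)\big)_+\big\},\qquad\sigma_k=\sum_{v\in V_k}\varphi_v.\]
Then $0\leq\varphi_v\lesssim\theta_v\chi_{5B_v}$, and $\varphi_v$ has Lipschitz constant $\lesssim2^k\theta_v$. Define
\begin{equation}\label{recursion}
g_0=0,\qquad g_{k+1}=\frac{g_k+\sum_{v\in V_k}U(v)\varphi_v}{1+\sigma_k},\qquad\cE f=\lim_kg_k.
\end{equation}
Each $g_k$ depends linearly on $f$ and is bounded on bounded sets. The proof has four parts. We estimate $U$, compare $g_k$ with $U$, bound the Besov norm of the limit, and identify its trace.

\step{Estimates on the tree.} Iterating \eqref{Uf} gives, for $\xi\in[v]$,
\[|f(\pi\xi)-U(v)|\lesssim h_v|f(\pi\xi)|+\sum_{j\leq|v|}\frac{h_v}{h_{v_j}}\,b_j(\xi),\qquad b_j(\xi)=\theta_{\xi_j}|f(\pi\xi)-A_{\xi_j}|.\]
The terms $u=v$ of \eqref{norm} show that $\|b\|\leq\|f\|_{\cB}$. Also,
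\[\sum_vw_ve_v^p\int|f|^pd\mu_v=\int|f|^p\sum_ke_{\xi_k}\,d\mu\leq\|f\|_{\cB}^p.\]
By \eqref{H2},
\begin{equation}\label{fU}
\sum_vw_v\theta_v^p\int|f-U(v)|^p\,d\mu_v\lesssim\|f\|_{\cB}^p.
\end{equation}
In particular $\|\theta(A-U)\|_w\lesssim\|f\|_{\cB}$. Now $(1-\theta_v)\Delta U(v)=\theta_v(A_v-U(v))$, and $|A_u-A_v|^p$ is at most the double integral in \eqref{norm} when $\theta_u\wedge\theta_v>0$. Therefore
\begin{equation}\label{DU}
\cD(U)\lesssim\|f\|_{\cB}.
\end{equation}
Thus $U(\xi_k)$ converges on q.e.\ ray. The left side of \eqref{fU} is the $\mu$-integral of $\sum_k\theta_{\xi_k}h_{\xi_k}^{1-p}|f(\pi\xi)-U(\xi_k)|^p$. Since $h\leq1$ and $\sum_k\theta_{\xi_k}=\infty$ $\mu$-a.e., we obtain
\begin{equation}\label{Ulim}
U(\xi_k)\to f(\pi\xi)\qquad\text{for $\mu$-a.e.\ }\xi.
\end{equation}

\step{Comparison of $g_k$ with $U$.} We claim that
\begin{equation}\label{beta}
\beta_v=\theta_v\sup_{6B_v}|U(v)-g_{|v|}|\qquad\text{satisfies}\qquad\|\beta\|_w\lesssim\cD(U).
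\end{equation}
For $v\in V_k$ choose $y_v\in6B_v$ at which at least half of the supremum is attained. Put
\[\Pi_j(v)=\prod_{j\leq i<k}\frac1{1+\sigma_i(y_v)}\quad(j\leq k),\qquad P(v,u)=\varphi_u(y_v)\Pi_j(v)\quad(u\in V_j,\ j<k).\]
By \eqref{anc}, $y_v\in4B_{v_i}$ for $i<k$. Hence $1+\sigma_i(y_v)\geq(1-\theta_{v_i})^{-p}$, and $P(v,u)=0$ unless $u\sim v_j$. We have
\begin{equation}\label{Pi}
\Pi_j(v)\leq(h_v/h_{v_j})^p,\qquad\sum_{u\in V_j}P(v,u)=\Pi_{j+1}(v)-\Pi_j(v).
\end{equation}
In particular, the sum of $P(v,u)$ over all $u$ is at most $1$. By \eqref{recursion}, the numbers $r_j=U(v_j)-g_j(y_v)$ satisfy $r_0=\Delta U(v_0)$ and
\[r_{j+1}=\Delta U(v_{j+1})+\frac{r_j+\sum_{u\in V_j}\varphi_u(y_v)\big(U(v_j)-U(u)\big)}{1+\sigma_j(y_v)}.\]
Consequently
\[U(v)-g_k(y_v)=\sum_{j\leq k}\Pi_j(v)\Delta U(v_j)+\sum_{j<k}\sum_{u\sim v_j}P(v,u)\big(U(v_j)-U(u)\big)=I_v+II_v,\]
where $II_v$ collects the terms of the double sum with $\theta_u>\theta_{v_j}$, and $I_v$ collects all the other terms.

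Let $a_z=|\Delta U(z)|+\sum_{u\sim z}(\theta_u\wedge\theta_z)|U(z)-U(u)|$. By \eqref{Pi}, $|I_v|\lesssim\sum_{j\leq k}a_{v_j}h_v/h_{v_j}$. So \eqref{H2} gives $\|\theta I\|_w\lesssim\|a\|_w\lesssim\cD(U)$.

To estimate $II$, put
\[\rho(z,u)=\rho(u,z)=\sum_{v>z}w_v\theta_v^pP(v,u)\qquad\text{if }z\sim u\text{ and }\theta_u>\theta_z,\]
and $\rho(z,u)=0$ if $\theta_u=\theta_z$. By Jensen's inequality,
\[\|\theta II\|_w^p\leq\sum_{z\sim u}\rho(z,u)|U(z)-U(u)|^p.\]
We check the hypothesis of Lemma \ref{pairs} with $Z(z)=\sum_{v\geq z}w_v\theta_v^p\Pi_{|z|}(v)$. By \eqref{Pi} and \eqref{energy}, $Z(z)\leq c_z$. If $\theta_u>\theta_z$, then $\rho(z,u)\lesssim\theta_uZ(z)\leq\theta_uc_z\lesssim\theta_uc_u$. Exchanging the roles of $z$ and $u$, we get
\[\sum_{u\sim z,\ \theta_u<\theta_z}\rho(z,u)\lesssim\theta_zc_z.\]
On the other hand, \eqref{Pi} gives
\[\sum_{u\sim z,\ \theta_u>\theta_z}\rho(z,u)\leq\sum_{v>z}w_v\theta_v^p\big(\Pi_{|z|+1}(v)-\Pi_{|z|}(v)\big)=\sum_{\hat y=z}Z(y)-Z(z)+\theta_zc_z.\]
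So \eqref{hyp} holds, and Lemma \ref{pairs} yields $\|\theta II\|_w\lesssim\cD(U)$. This proves \eqref{beta}.

\step{Boundedness in $B^s$.} Let $G_k=\sum_{v\in V_k}\beta_v\chi_{6B_v}$. By \eqref{DU} and \eqref{beta}, $\sum_ks_k^p\|G_k\|_p^p\lesssim\|f\|_{\cB}^p$. Moreover,
\[|g_{k+1}-g_k|\leq\sum_{v\in V_k}\varphi_v|U(v)-g_k|\lesssim G_k.\]
So $g=\cE f$ exists in $L^p$, and $\|g-g_n\|_p\lesssim\sum_{k\geq n}\|G_k\|_p$. Next, \eqref{recursion} implies the identity
\begin{multline*}
(1+\sigma_k(x))\big(g_{k+1}(x)-g_{k+1}(y)\big)\\
=g_k(x)-g_k(y)+\sum_{v\in V_k}\big(\varphi_v(x)-\varphi_v(y)\big)\big(U(v)-g_{k+1}(y)\big).
\end{multline*}
If $d(x,y)<2^{-k}$, only vertices with $y\in6B_v$ contribute, and for these $\theta_v|U(v)-g_{k+1}(y)|\lesssim G_k(y)$. Hence
\[|g_{k+1}(x)-g_{k+1}(y)|\leq|g_k(x)-g_k(y)|+C2^kd(x,y)G_k(y).\]
It follows that $|g_n(x)-g_n(y)|\lesssim\sum_{k<n}2^{k-n}G_k(y)$ for $d(x,y)<2^{-n}$. Using \eqref{adm},
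\[s_n\omega_n(g)\lesssim s_n\sum_k\min(1,2^{k-n})\|G_k\|_p\leq\sum_k2^{-\epsilon|k-n|}s_k\|G_k\|_p.\]
Young's convolution inequality gives $\|g\|_{B^s}\lesssim\|f\|_{\cB}$.

\step{The trace of $\cE f$.} For $v\in V_k$ we have $\theta_v|U_g(v)-U(v)|\leq\beta_v+\fint_{B_v}|g-g_k|\,dm$. Also $\sum_ks_k^p\|g-g_k\|_p^p<\infty$, by the same convolution estimate. Thus $U_g-U$ satisfies condition (c) of Lemma \ref{vanish}, and so it tends to $0$ on q.e.\ ray of $\Gamma$ and on $\mu$-a.e.\ ray. Lemma \ref{means} and \eqref{Ulim} complete the proof.
\end{proof}

\section{The restriction theorem}

\begin{thm}[\textbf{Restriction theorem}]\label{restr}
For $g\in B^s$, the function $\cR g=g^*|_{\overline F}$ is defined $\mu$-a.e., and $\|\cR g\|_{\cB}\lesssim\|g\|_{B^s}$. Moreover, $\cR g=0$ $\mu$-a.e.\ if and only if $g^*=0$ q.e.\ on $F$.
\end{thm}
\begin{proof}
By Lemma \ref{means}, $g^*(\pi\xi)=\sum_k\Delta U_g(\xi_k)$ on q.e.\ ray, hence on $\mu$-a.e.\ ray. So \eqref{H0} and \eqref{H1} give
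\[\int|g^*|^pd\mu+\sum_vw_v\theta_v^p\int|g^*-U_g(v)|^pd\mu_v\lesssim\|\Delta U_g\|_w^p\lesssim\|g\|_{B^s}^p.\]
In the term of \eqref{norm} indexed by $u\sim v$, use
\[|g^*(x)-g^*(y)|\leq|g^*(x)-U_g(u)|+|U_g(u)-U_g(v)|+|U_g(v)-g^*(y)|.\]
The first and last terms have just been estimated, and the middle one is covered by Lemma \ref{means}. The last assertion is the equivalence of (a) and (b) in Lemma \ref{vanish}, applied to $U_g$.
\end{proof}

Combining the two theorems, we obtain the main result.

\begin{thm}[\textbf{Trace theorem}]\label{trace}
Let $1<p<\infty$, let $s$ satisfy \eqref{adm} (for instance $B^s=B^\alpha_{p,p}$ with $0<\alpha<1$), and let $F\subset X$ be any nonempty set.
\begin{enumerate}
\item The map $g^*|_F\mapsto\cR g$ is an isomorphism of $B^s|_F$ onto $\cB^s(F)$, and $g^*|_F\mapsto\cE\cR g$ is a bounded linear extension operator from $B^s|_F$ to $B^s$.
\item If $F$ is closed, a function $f:F\to\RR$ belongs to $B^s|_F$ if and only if it is $\mu$-measurable, $\|f\|_{\cB}<\infty$, and $U^f(\xi_k)\to f(\pi\xi)$ for q.e.\ ray. In that case $\|f\|_{B^s|_F}\approx\|f\|_{\cB}$. The limit condition is automatic when $f$ is continuous.
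\end{enumerate}
All constants depend only on $p$, $\epsilon$ and the doubling constant of $m$.
\end{thm}
\begin{proof}
By Theorem \ref{restr}, the first map is well defined, bounded and injective. By Theorem \ref{exten}, it is onto and has a bounded inverse. Since $\cR(\cE\cR g-g)=0$, we have $(\cE\cR g)^*=g^*$ q.e.\ on $F$. This proves the first part.

If $F$ is closed, then $\mu$ is a measure on $F$. So $f$ is a trace exactly when $f\in\cB^s(F)$ and $f=(\cE f)^*$ q.e.\ on $F$. By Theorem \ref{exten}, the latter is the stated limit condition. Finally, $U^f(\xi_k)$ is a convex combination of $0$ and the averages $\int f\,d\mu_{\xi_j}$ with $j\leq k$ and $\theta_{\xi_j}>0$. If $\sum_j\theta_{\xi_j}=\infty$, which holds q.e., then the coefficient of each fixed term tends to $0$. If $f$ is continuous, these averages tend to $f(\pi\xi)$, and hence so does $U^f(\xi_k)$.
\end{proof}

When $F$ is open, two Besov functions agree $m$-a.e.\ on $F$ if and only if their precise values $g^*$ agree q.e.\ on $F$. So in that case $B^s|_F$ is the usual space of restrictions to $F$.

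\section{The case $q\neq p$}

\subsection{Description of the trace}

Let $0<\alpha<1<p<\infty$ and $0<q\leq\infty$, $q\neq p$. Put $\epsilon=\frac12\min(\alpha,1-\alpha)$ and $\frac1r=|\frac1p-\frac1q|$. Let $\Lambda$ be the set of positive sequences $\lambda$ with
\[\|\lambda\|_{\ell^r}\leq1,\qquad2^{-\epsilon}\leq\lambda_{k+1}/\lambda_k\leq2^\epsilon.\]
Let $\cS$ consist of the sequences $s_k=2^{k\alpha}/\lambda_k$ if $q<p$, or $s_k=2^{k\alpha}\lambda_k$ if $q>p$, where $\lambda\in\Lambda$. All of them satisfy \eqref{adm}.

\begin{thm}[\textbf{Trace theorem for $B^\alpha_{p,q}$}]\label{otherq}
Let $f:F\to\RR$. If $q<p$, then
\[\|f\|_{B^\alpha_{p,q}|_F}\approx\inf_{s\in\cS}\|f\|_{B^s|_F}.\]
If $p<q<\infty$, and $F$ and $f$ are Borel, then
\[\|f\|_{B^\alpha_{p,q}|_F}\approx\sup_{s\in\cS}\|f\|_{B^s|_F}.\]
The second formula also holds for $q=\infty$, provided that on its left side the exceptional sets are those that are $s$-polar for every $s\in\cS$. Infinite values are allowed, and the constants do not depend on $F$.
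\end{thm}

By Theorem \ref{trace}, the right sides are intrinsic when $F$ is closed. If $f$ is also continuous, $\|f\|_{B^s|_F}$ can simply be replaced by the expression \eqref{norm}.

\begin{proof}
We use a standard change of density. For a sequence $x\geq0$,
\begin{equation}\label{density}
\|x\|_{\ell^q}\approx\inf_{\lambda\in\Lambda}\|x/\lambda\|_{\ell^p}\quad(q<p),\qquad\|x\|_{\ell^q}\approx\sup_{\lambda\in\Lambda}\|\lambda x\|_{\ell^p}\quad(q>p).
\end{equation}
Indeed, H\"older's inequality gives equality if $\Lambda$ is replaced by the whole nonnegative unit ball of $\ell^r$. Every nonzero $t$ in that ball is dominated by $(\sum_j2^{-\epsilon|k-j|}t_j)_k$, which is a bounded multiple of a member of $\Lambda$.

\step{The case $q<p$.} For $s\in\cS$ we have $\|g\|_{B^\alpha_{p,q}}\leq\|g\|_{B^s}$, and $s$-polar sets are $(\alpha,p,q)$-polar. This gives one inequality. For the other, suppose that $g^*=f$ on $F$ outside a set $E$ that is $(\alpha,p,q)$-polar, as witnessed by $(G_k)$. Apply \eqref{density} to $x_k=2^{k\alpha}(\omega_k(g)+\eta\|G_k\|_p)$. We obtain $s\in\cS$ such that $E$ is $s$-polar and $\|g\|_{B^s}\lesssim\|x\|_{\ell^q}$. Now let $\eta\to0$.

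\step{The case $q>p$.} Now $\|g\|_{B^s}\leq\|g\|_{B^\alpha_{p,q}}$, and $(\alpha,p,q)$-polar sets are $s$-polar, which again gives one inequality. For the other, let $M$ exceed the supremum, and put
\[K_s=\{g\in B^s:\ \|g\|_{B^s}\leq2M,\ g^*=f\text{ $s$-q.e.\ on }F\}.\]
This set is convex, and it is closed in $B^s$ by Theorem \ref{restr}. The space $B^s$ is reflexive, being isometric to a closed subspace of an $L^p$ space. So $K_s$ is weakly compact in $B^s$, and therefore in $L^p(X)$.

We show that any finitely many of these sets, $K_{s^1},\dots,K_{s^N}$, intersect. Let $K$ be the convex set of those $g\in\bigcap_iB^{s^i}$ with $g^*=f$ $s^i$-q.e.\ on $F$ for each $i$. If $t_i>0$ and $\sum t_i=1$, then $s=(\sum_it_i(s^i)^p)^{1/p}$ belongs to $\cS$, because $r\geq p$, and $s$-polar sets are $s^i$-polar. Hence
\begin{equation}\label{mix}
\inf_{g\in K}\sum_it_i\|g\|_{B^{s^i}}^p<M^p.
\end{equation}
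Suppose the intersection were empty. Then the convex set of $y\in\RR^N$ that dominate $(\|g\|^p_{B^{s^i}})_i$ for some $g\in K$ would miss $(-\infty,(2M)^p)^N$. Separating the two sets gives a probability vector $t'$ with $\sum_it'_i\|g\|^p_{B^{s^i}}\geq(2M)^p$ on $K$. Then $t_i=\frac12(t_i'+\frac1N)$ contradicts \eqref{mix}.

By compactness there is $g\in\bigcap_{s\in\cS}K_s$. By \eqref{density}, $\|g\|_{B^\alpha_{p,q}}\lesssim M$. The set $E\subset F$ on which $g^*=f$ fails is $s$-polar for every $s\in\cS$. This settles the case $q=\infty$.

\step{The exceptional set for $p<q<\infty$.} It remains to see that the Borel set $E$ is $(\alpha,p,q)$-polar. The argument is classical (cf.\ \cite[Chapter 2]{AH}). Let $\|a\|_{p,q}$ be the $\ell^q$ norm of the sequence $2^{k\alpha}(\sum_{V_k}m(B_v)|a_v|^p)^{1/p}$. For a root $o$ and $\Xi\subset[o]$, put
\[C(\Xi)=\inf\Big\{\|a\|_{p,q}:\ a\geq0,\ \sum_ka_{\xi_k}\geq1\text{ on }\Xi\Big\}.\]
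By \eqref{subst}, it suffices to prove that $C(\pi^{-1}E\cap[o])=0$ for each $o$.

The function $C$ is continuous along decreasing sequences of compact sets, because the sums along rays are lower semicontinuous. It is also continuous along increasing sequences $\Xi_n$. Indeed, by reflexivity and Mazur's lemma there are competitors $a^n$ for $\Xi_n$ with norm at most $\lim C(\Xi_n)+\eta$ and $\sum_n\|a^{n+1}-a^n\|_{p,q}<\eta$. Then $a^1+\sum_n|a^{n+1}-a^n|$ is a competitor for the union. Choquet's theorem \cite{Ch} states that a monotone set function with these two properties is inner regular, by compact sets, on the Borel sets of a compact metric space.

So if the assertion fails, there is a compact $H\subset\pi^{-1}E\cap[o]$ with $C(H)>0$. In the space of continuous functions on $H$, separate the open set $\{\phi>1\}$ from the functions $\sum_ka_{\xi_k}$ with $a\geq0$ finitely supported and $\|a\|_{p,q}<C(H)$. This gives a probability measure $\nu$ on $H$ with $\sum_va_v\nu[v]\leq\|a\|_{p,q}/C(H)$. By duality, the sequence
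\[y_k=2^{-k\alpha}\Big(\sum_{v\in V_k}m(B_v)^{1-p'}\nu[v]^{p'}\Big)^{1/p'}\]
lies in $\ell^{q'}$. Since $\frac1{q'}-\frac1{p'}=\frac1r$, the first formula in \eqref{density}, used with these exponents, gives $\lambda\in\Lambda$ with $y/\lambda\in\ell^{p'}$. For $s_k=2^{k\alpha}\lambda_k$, H\"older's inequality yields $\int\sum_ka_{\xi_k}\,d\nu\leq\|y/\lambda\|_{\ell^{p'}}\|a\|_w$. Thus $H$ is not polar for this $s$, which is a contradiction.
\end{proof}

\subsection{Failure of linear extension}

The obstruction is related to the theorem of Lindenstrauss and Tzafriri \cite{LT} that characterizes $\ell^p$ and $c_0$ by the complementation of subspaces spanned by disjoint vectors. We give a direct construction.

\begin{thm}[\textbf{No linear extension for $q\neq p$}]\label{nolinear}
Let $0<\alpha<1$, $1\leq p<\infty$ and $1\leq q\leq\infty$, with $q\neq p$ and $\alpha p\leq n$. There is a locally finite union of closed cubes $F\subset\RR^n$ such that no bounded linear extension operator from $B^\alpha_{p,q}(\RR^n)|_F$ to $B^\alpha_{p,q}(\RR^n)$ exists. The same is true of the interior of $F$.
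\end{thm}
\begin{proof}
The set $F$ will be a union of pieces $F_i\subset\overline{Q_i}$, where the $Q_i$ are unit dyadic cubes at mutual distance at least $10$. Each piece is a finite union of closed dyadic cubes. It contains a distinguished part $K_i$, and we put $f_i=\chi_{K_i}$. For every $N$ we include a finite family of pieces, described below. Suppose that $T$ is a linear extension operator of norm $A$. We only use that $Tf=f$ a.e.\ on $F$, and we show that $A\to\infty$ with $N$. Constants depend only on $n,\alpha,p,q$.

\step{A general inequality.} Let $\mathbb E_k$ denote averaging over the dyadic cubes of side $2^{-k}$, with $\mathbb E_{-1}=0$, and let $d_k=2^{k\alpha}(\mathbb E_k-\mathbb E_{k-1})$. Then $\|(\|d_kg\|_p)_k\|_{\ell^q}\lesssim\|g\|_{B^\alpha_{p,q}}$. For a finite set of indices $I$, put
\[x_{i,k}=\|d_kTf_i\|_{L^p(Q_i)},\qquad\|x\|_I=\Big\|\Big(\big(\textstyle\sum_{i\in I}x_{i,k}^p\big)^{1/p}\Big)_k\Big\|_{\ell^q}.\]
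On $Q_i$, the function $d_kTf_i$ is the average of $\varepsilon_id_kT(\sum_{j\in I}\varepsilon_jf_j)$ over all choices of signs $\varepsilon_j=\pm1$. By convexity, $\|x\|_I\lesssim A\max_\varepsilon\|\sum_{j\in I}\varepsilon_jf_j\|_{B^\alpha_{p,q}|_F}$.

Let $\nu_{i,k}$ be the number of dyadic cubes of side $2^{-k}$ that meet the interior of $K_i$, and set
\[\kappa_{i,k}=2^{k\alpha}(\nu_{i,k}2^{-kn})^{1/p},\qquad\phi_{i,k}=\big(1-2^{k+1}\operatorname{dist}(\cdot,K_i)\big)_+.\]
Then $\|\phi_{i,k}\|_p+2^{-k}\|\nabla\phi_{i,k}\|_p\lesssim2^{-k\alpha}\kappa_{i,k}$, and the supports are disjoint for different $i$. Hence
\[\omega_l\Big(\sum_ia_i\phi_{i,k}\Big)\lesssim\min(1,2^{k-l})\,2^{-k\alpha}\|(a_i\kappa_{i,k})_i\|_{\ell^p}.\]
Let $t_{i,k}\geq0$ be finitely supported, with $\sum_kt_{i,k}=1$ for $i\in I$, and suppose that $\phi_{i,k}=0$ on $F_i\setminus K_i$ whenever $t_{i,k}>0$. Then $\sum_{i,k}\varepsilon_it_{i,k}\phi_{i,k}$ equals $\sum_i\varepsilon_if_i$ on $F$. By Young's inequality, its Besov norm is $\lesssim\|t\kappa\|_I$. Therefore
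\begin{equation}\label{upper}
\|x\|_I\lesssim A\,\|t\kappa\|_I.
\end{equation}

\step{The case $\alpha p<n$ or $q>1$.} Here $F_i=K_i$. To build $K_i$, start with $Q_i$. At each step keep either all the children of every surviving cube, or exactly one child of each. From some step on, always keep all of them. Then $\kappa_{i,0}=1$, and each step multiplies $\kappa_{i,k}$ by $2^\alpha$ or by $2^{\alpha-n/p}$. The mean of $d_kg$ over $K_i$ equals its mean over the surviving cubes of level $k$. Since $Tf_i$ has mean $1$ over $K_i$, H\"older's inequality gives
\begin{equation}\label{lower}
1\leq\sum_kx_{i,k}/\kappa_{i,k}.
\end{equation}

Given $N$, we use $N^2$ pieces $i=(a,b)$, where $1\leq a\leq N<b\leq2N$. We will choose disjoint finite sets of levels $J_1,\dots,J_{2N}$ and kernels $H_l(k)\geq0$ with the following properties, for some $\delta>0$ and uniformly in $N$:
\begin{enumerate}
\item[(i)] $\kappa_{i,k}\approx N^{-1}(\#J_l)^{1-1/q}$ for $k\in J_l$, when $l=a$ or $l=b$;
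\item[(ii)] $1/\kappa_{i,k}\lesssim2^{-\delta k}+NH_a(k)+NH_b(k)$;
\item[(iii)] the map $z\mapsto(\sum_kH_l(k)z_k)_l$ is bounded on $\ell^q$.
\end{enumerate}

If $\alpha p<n$, let $\delta=\min(\alpha,\frac np-\alpha)$. Take $k_l=lk_1$ with $2^{-\delta k_1}\leq1/N$, and let $J_l=\{k_l\}$ and $H_l(k)=2^{-\delta|k-k_l|}$. On each of the ranges $[0,k_a]$ and $[k_a,k_b]$, first keep all the children and then keep only one. Choose the moment of the change so that $\kappa_{i,k}\approx1/N$ at the right endpoint. After $k_b$, keep all the children. Properties (i) and (ii) follow from the geometric growth and decay of $\kappa_{i,k}$, and (iii) is Young's inequality.

If $\alpha p=n$ and $q>1$, each step multiplies $\kappa_{i,k}$ by $2^\alpha$ or by $1$. Take $k_l=4^lk_0$ with $k_0$ large, $\delta=\alpha$, and
\[J_l=[k_l,2k_l),\qquad H_l(k)=k_l^{-1/q'}\min\big(1,2^{-\alpha(k-2k_l)}\big).\]
Let $\kappa_{i,k}$ grow until it reaches $N^{-1}k_a^{1/q'}$, and keep it constant until level $2k_a$. Then let it grow until it reaches $N^{-1}k_b^{1/q'}$, keep it constant until level $2k_b$, and let it grow from there on. If $k_0$ is large enough, these two values exceed $1$ and are reached before the levels $k_a$ and $k_b$, respectively. This gives (i) and (ii). On the block $[2k_{j-1},2k_j)$, read as $[0,2k_1)$ for $j=1$, the $\ell^{q'}$ norm of $H_l$ is $\lesssim4^{-|l-j|/q'}$. So (iii) follows from H\"older's and Young's inequalities.

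Put $y_{i,l}=\sum_kH_l(k)x_{i,k}$. By Minkowski's inequality and (iii), $\|y\|_I\lesssim\|x\|_I$, where $l$ now plays the role of $k$. Call $I$ a \textsl{star} if its pairs have one coordinate in common. For a star with $M$ elements we apply \eqref{upper} twice. First we spread each $t_{i,\cdot}$ uniformly over the set $J_l$ of the common coordinate, and then over that of the other coordinate. By (i),
\begin{equation}\label{star}
\|y\|_I\lesssim\|x\|_I\lesssim AN^{-1}\min(M^{1/p},M^{1/q}).
\end{equation}
In particular $x_{i,k}\lesssim A/N$. If $N$ is large compared with $A$, then \eqref{lower} and (ii) give $\max(y_{i,a},y_{i,b})\gtrsim1/N$ for every $i=(a,b)$.

For at least half of the pairs, this maximum is attained at the same one of the two coordinates, say the first. Among these pairs there is a star with a common first coordinate, and also a star with a common second coordinate, each with $M\geq N/2$ elements. For the former, $\|y\|_I\gtrsim M^{1/p}/N$. For the latter, $\|y\|_I\gtrsim M^{1/q}/N$. Comparing with \eqref{star}, we get $A\gtrsim N^{|1/p-1/q|}$, which is impossible for large $N$.

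\step{The case $\alpha p=n$ and $q=1$.} Given $N$, we index the pieces by the dyadic intervals of integers $J=[j_1,j_2]\subset[2^N,2^{N+1})$ with $\#J\geq2$. Take a dyadic subcube of $Q_J$ of side $2^{1-j_1}$. In two of its opposite corners place closed dyadic cubes $K_J'$ and $K_J$, of sides $2^{-j_1}$ and $2^{-j_2}$ respectively. Let $F_J=K_J\cup K_J'$. For $k\in J$ we have $\kappa_{J,k}=1$ and $\phi_{J,k}=0$ on $K_J'$.

The means of $Tf_J$ over $K_J$ and $K_J'$ differ by $1$, and $|(\mathbb E_k-\mathbb E_{k-1})Tf_J|\leq x_{J,k}$ on $Q_J$. Hence $\sum_{k\in J}x_{J,k}\geq\frac12$. Start with $J^1=[2^N,2^{N+1})$. For $j\leq N$, let $J^{j+1}$ be a half of $J^j$ on which $x_{J^j,\cdot}$ has the smaller sum, and let $I=\{J^1,\dots,J^N\}$. The sets $J^j\setminus J^{j+1}$ are disjoint, and the sum of $x_{J^j,\cdot}$ over $J^j\setminus J^{j+1}$ is at least $\frac14$. So $\|x\|_I\geq N/4$. On the other hand, \eqref{upper}, with every $t_{J,\cdot}$ concentrated at one and the same level in $J^N$, gives $\|x\|_I\lesssim AN^{1/p}$. Since $p\neq q=1$, this too is impossible for large $N$.
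\end{proof}

\begin{thebibliography}{ARSW}
\bibitem[AH]{AH} D. R. Adams and L. I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.
\bibitem[AL]{AL} N. Arcozzi and M. Levi, \emph{Equilibrium measures on trees}, arXiv:1811.05194.
\bibitem[ARSW]{ARSW} N. Arcozzi, R. Rochberg, E. Sawyer and B. D. Wick, \emph{Potential theory on trees, graphs and Ahlfors regular metric spaces}, arXiv:1010.4788.
\bibitem[C1]{C1} A. Y. Chikalov, \emph{Traces of Besov spaces to regular subsets of metric measure spaces: the limiting case}, arXiv:2606.29396.
\bibitem[C2]{C2} A. Y. Chikalov, \emph{On the linearity of extension operators for traces of Besov spaces on metric measure spaces: the limiting case}, arXiv:2607.11604.
\bibitem[C3]{C3} A. Y. Chikalov, \emph{Traces of Besov and Lizorkin--Triebel spaces to thick subsets of $\RR^n$}, arXiv:2609.19520.
\bibitem[Ch]{Ch} G. Choquet, \emph{Forme abstraite du th\'eor\`eme de capacitabilit\'e}, Ann. Inst. Fourier 9 (1959), 83--89.
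\bibitem[FK]{FK} C. Fefferman and B. Klartag, \emph{Linear extension operators for Sobolev spaces on radially symmetric binary trees}, Adv. Nonlinear Stud. 23 (2023).
\bibitem[J1]{J} A. Jonsson, \emph{Besov spaces on closed subsets of $\RR^n$}, Trans. Amer. Math. Soc. 341 (1994), 355--370.
\bibitem[J2]{J2} A. Jonsson, \emph{Atomic decomposition of Besov spaces on closed sets}, in Function Spaces, Differential Operators and Nonlinear Analysis, Teubner-Texte Math. 133, 1993.
\bibitem[JW]{JW} A. Jonsson and H. Wallin, \emph{Function spaces on subsets of $\RR^n$}, Math. Rep. 2 (1984).
\bibitem[LT]{LT} J. Lindenstrauss and L. Tzafriri, \emph{On the complemented subspaces problem}, Israel J. Math. 9 (1971), 263--269.
\bibitem[M]{M} M. A. Marcos, \emph{A trace theorem for Besov functions in spaces of homogeneous type}, arXiv preprint, 2015; Publ. Mat. 62 (2018).
\bibitem[R]{R} V. S. Rychkov, \emph{Linear extension operators for restrictions of function spaces to irregular open sets}, Studia Math. 140 (2000), 141--162.
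\bibitem[SS]{SS} E. Saksman and T. Soto, \emph{Traces of Besov, Triebel-Lizorkin and Sobolev spaces on metric spaces}, arXiv:1606.08729.
\bibitem[Sh]{Sh} P. Shvartsman, \emph{Sobolev $W^1_p$-spaces on closed subsets of $\RR^n$}, arXiv:0806.2430.
\bibitem[T]{T} A. I. Tyulenev, \emph{Traces of Sobolev spaces to irregular subsets of metric measure spaces}, arXiv:2212.11271.
\bibitem[YYZ]{YYZ} D. Yang, W. Yuan and Y. Zhao, \emph{Planar Sobolev extension and trace}, arXiv:2612.16956.
\end{thebibliography}

\end{document}
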